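\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\jj}{\mathbf{j}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\medskip}
\newtheorem{thm}{Theorem}

\title{Power-law tails of bosonic and supersymmetric Yang--Mills matrix integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

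\begin{document}

\begin{abstract}
The Yang--Mills matrix integral is a measure on $D$-tuples in $\su(N)$ whose action is the sum of the squared norms of the commutators. In 1999, Krauth and Staudacher conjectured that its eigenvalue density decays like $\lambda^{-2N(D-2)+3D-5}$. We determine the asymptotics of this density. The conjecture holds except when $(D,N)$ is $(3,4)$ or $(4,3)$, where a logarithmic factor appears.

\smallskip

Most of the paper deals with the supersymmetric integrals in dimensions $D=4,6,10$, the last of which is the Euclidean IKKT model. There the conjectured decay is $\lambda^{-2D+5}$, independently of $N$. We prove it for all $N$ and identify the constant. The tail comes from configurations which split into two distant clusters, and we describe them for every compact semisimple gauge group. In dimensions $6$ and $10$ the weight is complex, and we use a mass deformation to show that the leading term does not cancel.
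\end{abstract}

\maketitle

\section{The case of the bosonic integral}

Let $\g$ be a compact semisimple Lie algebra with an invariant inner product, let $G$ be its adjoint group with the corresponding Riemannian volume, and let $D\ge3$. For $X=(X_1,\dots,X_D)\in\g^D$ we put
\[
S(X)=\frac12\sum_{\mu<\nu}\big|[X_\mu,X_\nu]\big|^2,\qquad
dm=dm_\g=\frac{dX}{(2\pi)^{(D-1)\dim\g/2}\vol(G)} .
\]
If $\g=0$, then $m$ is a unit mass. We equip $\su(N)$ with $\langle A,B\rangle=-\mathrm{tr}(AB)$, and we write $i\lambda_1,\dots,i\lambda_N$ for the eigenvalues of $X_1$. Given a weight $\omega$, the partition function $Z_N$ and the eigenvalue density $\rho$ are defined by
\begin{equation}\label{defrho}
Z_N=\int\omega\, e^{-S}dm,\qquad
\int_\lambda^\infty\rho=\frac1{Z_N}\int\frac{\#\{j:\lambda_j>\lambda\}}{N}\,\omega\, e^{-S}dm .
\end{equation}
In this section $\omega=1$. The action vanishes on commuting tuples, so one cannot expect $\rho$ to decay quickly. We set
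\[
a_k=\sqrt{\frac{N}{k(N-k)}},\qquad h_k=\sqrt{\frac{N-k}{Nk}},\qquad
b(\kappa)=\frac{\Gamma\big(\frac{\kappa+1}2\big)}{2^{(D+1)/2}\,\pi\,\Gamma\big(\frac{\kappa+D}2\big)},
\]
and $I_n(R)=\int_{|X|\le R}e^{-S}dm_{\su(n)}$. In particular $I_1=Z_1=1$.

\begin{thm}\label{bos}
Let $N>D/(D-2)$ and $\kappa=2(D-2)(N-1)-D$. Then $Z_N$ is finite, $\rho$ is even and smooth away from $0$, and as $\lambda\to\infty$,
\[
\rho(\lambda)\sim b(\kappa)\,a_1^{1-\kappa-D}\Big(\sum_{k\in\{1,N-1\}}\frac kN\,h_k^\kappa\Big)\frac{I_{N-1}(\lambda)}{Z_N}\;\lambda^{-2N(D-2)+3D-5}.
\]
If $(D,N)$ is $(3,4)$ or $(4,3)$, then $I_{N-1}(\lambda)\asymp\log\lambda$. In all other cases $I_{N-1}(\lambda)$ tends to $Z_{N-1}<\infty$.
\end{thm}

The exponent was conjectured by Krauth and Staudacher \cite[(11)--(12)]{KS} on the basis of one-loop power counting and simulations. Austing and Wheater \cite{AW1,AW2} proved that $Z_N$ is finite exactly when $N>D/(D-2)$, and that the moments are then finite exactly below order $\kappa$. This does not determine the behavior of $\rho$. The induction over subalgebras used below is theirs, and the logarithmic growth of the two borderline integrals already shows in their estimates. Their upper bounds lose a small power of the radius, and we need a version without that loss.

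\begin{proof}
Throughout the paper, $C$ and $c$ denote positive constants which do not depend on the large parameter $R$.

\step{Step 0: coordinates near a commuting tuple}

This step applies to any $\g$. Let $x\ne0$ satisfy $S(x)=0$. Its stabilizer $L$ is the centralizer of a torus, and is therefore connected. Write its Lie algebra as $\lv=\z\oplus\kk$, where $\z$ is the center and $\kk$ is semisimple. Then $x\in\z^D$, so that $r=\dim\z\ge1$. The space $\m=\lv^\perp$ is a sum of root planes $\m_\alpha$, on which $H\in\z$ acts as $\alpha(H)J$, with $J$ a rotation by $\pi/2$. For $z\in\z^D$ near $x$, all the vectors $\alpha(z)\in\R^D$ are nonzero. Put
\[
\WW_z=\bigoplus_\alpha \alpha(z)^\perp\otimes\m_\alpha\subset\m^D,\qquad
\HH_z(w)=\frac12\sum_\alpha|\alpha(z)|^2|w_\alpha|^2 .
\]
We let $dw$ be Lebesgue measure on $\WW_z$ divided by $(2\pi)^{\dim\WW_z/2}$, so that $\int e^{-\HH_z}dw=\prod_\alpha|\alpha(z)|^{-2(D-1)}$.

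The orthogonal complement of $[\g,z]$ is $\z^D\oplus\kk^D\oplus\WW_z$. By the equivariant tubular neighborhood theorem, the map $(g,z,Y,W)\mapsto g(z+Y+W)$, taken modulo $L$ and restricted to $|z-x|,|Y|,|W|<\varepsilon$, is a diffeomorphism onto an invariant open set $U$ if $\varepsilon$ is small. We call $U$ a \emph{chart}. After rescaling, we get for every invariant $f$
\begin{equation}\label{chart}
\int_{RU}f\,dm_\g=c_L\,R^{Dr-(D-2)\dim\m}\iiint f\Big(Rz+Y+\frac wR\Big)\,j\Big(z,\frac YR,\frac w{R^2}\Big)\,dw\,dm_\kk(Y)\,dz .
\end{equation}
The domain is $|z-x|<\varepsilon$, $|Y|<\varepsilon R$, $|w|<\varepsilon R^2$. The Jacobian $j$ is continuous and bounded above and below, with $j(z,0,0)=\prod_\alpha|\alpha(z)|^2$. The constant $c_L$ is $(2\pi)^{-(D-1)r/2}$ divided by the volume of the center of $L$.

Let $X=Rz+Y+w/R$ and $\delta=|Y|/R+|w|/R^2$. Then
\[
[X_\mu,X_\nu]=[Y_\mu,Y_\nu]+\big([z_\mu,w_\nu]-[z_\nu,w_\mu]\big)+O(\delta|w|).
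\]
The first term lies in $\kk$ and the second in $\m$. Hence
\begin{equation}\label{action}
\big|S(X)-S(Y)-\HH_z(w)\big|\le C\delta\,\big(S(Y)+\HH_z(w)\big),
\end{equation}
and we choose $\varepsilon$ so that $C\delta\le1/2$.

The charts with $r=1$ play a special role. For each simple root $\alpha_s$, let $H_s$ be the unit vector of the Cartan subalgebra which is killed by the other simple roots and satisfies $a_s:=\alpha_s(H_s)>0$. Let $\kk_s$ be the semisimple part of its centralizer. Since $G$ is adjoint, the center of the corresponding group $L$ is a circle of length $2\pi/a_s$, so $c_L=a_s(2\pi)^{-(D+1)/2}$. For $u\in\R^D$ write $uH=(u_1H,\dots,u_DH)$. If $f$ is invariant and supported in $U$, then
\begin{equation}\label{rankone}
\frac12\sum_s\int_{\R^D}f(uH_s)\,du=
\begin{cases}\int_{|z-x|<\varepsilon}f(z)\,dz&\text{if }r=1,\\ 0&\text{if }r\ge2.\end{cases}
\end{equation}
Indeed, the stabilizer of $z+Y+W$ is contained in $L$. This point can thus be conjugate to some $uH_s$ only if $r=1$ and $Y=W=0$. Conversely, if $r=1$, the points $z=uH$ of the ball are pairwise non-conjugate. Each of them arises from exactly two pairs $(s,\pm u)$, given by the dominant conjugates of the unit vectors $\pm H$.

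Finally, finitely many charts cover the zeros of $S$ in a given compact subset of $\g^D\setminus\{0\}$, and $S$ is bounded below on the rest of this subset. After dilation by $R$, the rest contributes $O(e^{-cR^4})$ against any weight of polynomial growth. Using invariant partitions of unity, we can therefore work in one chart at a time.

\step{Step 1: power counting}

For $\su(N)$ we have $\kk=\bigoplus\su(n_i)$, where $\nu=(n_1,\dots,n_k)$ is a partition of $N$ with $k=r+1$ parts. By \eqref{chart}, \eqref{action} and the homogeneity of $S$, a chart of type $\nu$ contributes at most $CR^{-\kappa(\nu)}\prod_i I_{n_i}(R)$, where
\[
\kappa(\nu)=(D-2)\Big(N^2-\sum_i n_i^2\Big)-D(k-1).
\]
Thus $I_N(2R)-I_N(R)$ is bounded by a sum of such terms. With $\kappa_n=2(D-2)(n-1)-D$, convexity gives
\begin{equation}\label{hook}
\kappa(\nu)\ge\kappa_N+\kappa_{N-1}+\dots+\kappa_{N-k+2},
\end{equation}
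with equality only for $\nu=(N-k+1,1,\dots,1)$.

For $N=2$ the only exponent is $D-4$. In particular $I_2(R)=O(R)$ when $D=3$. In that dimension, splitting a part $2$ into $1+1$ lowers $\kappa(\nu)$ by one, so we may discard the partitions having a part equal to $2$.

If $N=D/(D-2)$, that is, if $(D,N)$ is $(4,2)$ or $(3,3)$, only $\nu=(1,\dots,1)$ remains, and $\kappa(\nu)=0$. A chart of this type also gives a lower bound. Hence $I_N(2R)-I_N(R)\asymp1$ and $I_N(R)\asymp\log R$.

For $N>D/(D-2)$ we show by induction that the charts of type other than $(N-1,1)$ contribute $o(R^{-\kappa}I_{N-1}(R))$, and therefore that
\begin{equation}\label{shellbos}
I_N(2R)-I_N(R)\le CR^{-\kappa}I_{N-1}(R),\qquad Z_N<\infty .
\end{equation}
There are three cases.
\begin{itemize}
\item If $N=2$, there is no other type.
\item If $N-1=D/(D-2)$, the only other remaining partition is $(1,\dots,1)$. It contributes $O(R^{-\kappa})$, while $I_{N-1}(R)\to\infty$.
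\item If $N-1>D/(D-2)$, then \eqref{hook} gives $\kappa(\nu)\ge\kappa+1$ for every other partition. Indeed, for $D\ge4$ all the $\kappa_n$ with $n\ge2$ are nonnegative and $\kappa_{N-1}>0$. For $D=3$ we have $\kappa_{N-1}\ge3$, and the only negative term is $\kappa_2=-1$. The factors $I_{n_i}(R)$ are at most logarithmic.
\end{itemize}
In each case we also have $I_{N-1}(R)-I_{N-1}(\delta R)=o(I_{N-1}(R))$ for fixed $\delta>0$.

\step{Step 2: the limiting measure}

We claim that, for $f$ bounded, continuous, invariant and vanishing near $0$,
\begin{equation}\label{limbos}
\frac{R^\kappa}{I_{N-1}(R)}\int f\Big(\frac XR\Big)e^{-S}dm\longrightarrow
\frac{a_1^{1-\kappa-D}}{2(2\pi)^{(D+1)/2}}\sum_{k\in\{1,N-1\}}\int_{\R^D}\frac{f(uH_k)}{|u|^{\kappa+D}}\,du .
\end{equation}
By Step 1 and \eqref{rankone}, we may assume that $f\ge0$ is supported in a chart of type $(N-1,1)$. Fix $\delta>0$. In \eqref{chart}, the region where $|Y|>\delta R$ or $|w|>\delta R^2$ contributes $o(I_{N-1}(R))$ to the triple integral. Elsewhere $fj$ is close to $f(z)j(z,0,0)$, uniformly as $\delta\to0$, and $S(X)$ lies between $(1\pm C\delta)(S(Y)+\HH_z(w))$. By homogeneity, the factors $1\pm C\delta$ change the integrals in $Y$ and $w$ by $1+O(\delta)+o(1)$. Letting $R\to\infty$ and then $\delta\to0$, we obtain the limit $c_L\int f(z)\prod_\alpha|\alpha(z)|^{-2(D-2)}dz$. There are $N-1$ roots in this product, each with $|\alpha(z)|=a_1|z|$, so \eqref{rankone} gives \eqref{limbos}.

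\step{Step 3: passing to the density}

By the portmanteau theorem, \eqref{limbos} also holds for $f_0(X)=\#\{j:\lambda_j>1\}/N$. The matrix $H_k$ has the eigenvalues $ih_k$ and $-ih_{N-k}$, with multiplicities $k$ and $N-k$. Integrating first in $u_2,\dots,u_D$, we find
\begin{equation}\label{count}
\int_{\R^D}\frac{f_0(uH_k)}{|u|^{\kappa+D}}\,du=(2\pi)^{\frac{D+1}2}\,\frac{b(\kappa)}{\kappa}\Big(\frac kN h_k^\kappa+\frac{N-k}Nh_{N-k}^\kappa\Big).
\end{equation}
This gives the asymptotics of $T(\lambda)=\int f_0(X/\lambda)\,\omega\,e^{-S}dm$, which we now differentiate. For any homogeneous weight, $T(\lambda)$ is a power of $\lambda$ times $\int f_0\,\omega\,e^{-\lambda^4S}dm$. Thus $T$ is smooth, and
\[
\lambda^2|T''(\lambda)|\le C\int_{|X|\ge\lambda}|\omega|(1+S)^2e^{-S}dm\le C\int_{|X|\ge\lambda}|\omega|\,e^{-S/2}dm .
\]
By \eqref{shellbos} and scaling, the right side is $O(T(\lambda))$. Taylor's formula yields
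\[
T((1+h)\lambda)-T(\lambda)=h\lambda T'(\lambda)+O(h^2T(\lambda)),\qquad 0<h<1 .
\]
Divide by $hT(\lambda)$, let $\lambda\to\infty$, and then let $h\to0$. We get $Z_N\rho(\lambda)=-T'(\lambda)\sim\kappa T(\lambda)/\lambda$, as required. The symmetry $X\mapsto-X$ shows that $\rho$ is even.
\end{proof}

\section{Supersymmetric case for a general gauge group}

From now on $D\in\{4,6,10\}$ and $q=D-2=2n$. It will be useful to have explicit gamma matrices. Identify $\R^q$ with $\C^n$, with coordinates $x_0,\dots,x_{n-1}$. The imaginary unit of this identification is written $\jj$. It acts as a real operator, and is distinct from the scalar $i$. Define $\ell(x)y\in\C^n$ by
\[
(\ell(x)y)_0=\sum_a\bar x_ay_a,\qquad
(\ell(x)y)_a=x_0y_a-x_ay_0+\overline{x_{a+1}y_{a+2}-x_{a+2}y_{a+1}}\quad(a\ge1).
\]
The last term is present only for $n=4$, and its indices are cyclic in $\{1,2,3\}$. The Lagrange and Pl\"ucker identities give $|\ell(x)y|=|x||y|$. Hence, with $e_1,\dots,e_q$ the basis of $\R^q$, the real symmetric matrices
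\[
\gamma_k=\begin{pmatrix}0&\ell(e_k)^T\\ \ell(e_k)&0\end{pmatrix}\quad(k\le q),\qquad
\gamma_{q+1}=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
anticommute and have square $1$. The supersymmetric weight is
\[
\PP(X)=\Pf M(X),\qquad M(X)=\sum_{k=1}^{D-1}\gamma_k\otimes\ad X_k+i\otimes\ad X_D ,
\]
where $\R^{2q}\otimes\g$ is oriented by $\jj$. Up to the choice of a spinor basis, this is the weight of \cite{KNS,KS}. For $D=10$ it defines the Euclidean version of the IKKT model \cite{IKKT}. It is complex in general, and the reflection $X_D\mapsto-X_D$ conjugates it. Rotations of $\R^D$ act by $M\mapsto U^TMU$, where $U$ is a product of matrices $e^{\theta\gamma_k\gamma_l}$ and $e^{i\theta\gamma_k}$, and so has determinant $1$.

Put $Z(\g)=\int\PP e^{-S}dm$, with $Z(0)=1$. For a simple root $\alpha_s$, let $p_k=\sum_{\alpha(H_s)>0}\alpha(H_s)^{-2k}$, the sum being over roots, and define the positive number
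\begin{equation}\label{pi}
\Pi_s=\begin{cases}6p_1&(D=4),\\ 240p_1^2+600p_2&(D=6),\\ \frac{11!}{2}\,(6p_2^2+7p_4)&(D=10).\end{cases}
\end{equation}

\begin{thm}\label{susy}
The integral $Z(\g)$ converges absolutely. Let $f$ be a bounded invariant Borel function which vanishes near $0$ and is continuous at $uH_s$ for every $s$ and almost every $u$. Then, as $R\to\infty$,
\[
R^{2(D-3)}\int f\Big(\frac XR\Big)\PP\,e^{-S}dm\longrightarrow
\frac{2^{D-3}}{(2\pi)^{(D+1)/2}}\sum_s a_s\,\Pi_s\,Z(\kk_s)\int_{\R^D}\frac{f(uH_s)}{|u|^{3(D-2)}}\,du .
\]
\end{thm}

The convergence of $Z(\g)$, and of the moments of order less than $2(D-3)$, is due to Austing and Wheater \cite{AW2}. They gave no matching lower bound in the supersymmetric case. The interaction $|u|^{-3(D-2)}$ was found at one loop by Aoki, Iso, Kawai, Kitazawa and Tada \cite{AIKKT}, for configurations in which all the eigenvalues are far apart. In Theorem \ref{susy} the clusters have bounded size, so that approximation does not apply inside them. They enter through their full partition function $Z(\kk_s)$.

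\begin{proof}\leavevmode
\step{Step 1: a Schur complement}

Take $X=Rz+Y+w/R$ in a chart. With respect to $\g=\lv\oplus\m$,
\[
M(X)=\begin{pmatrix}M_\lv(Y)&-\mathsf B^T/R\\ \mathsf B/R&R\mathsf A\end{pmatrix}.
\]
Here $\mathsf B$ is linear in $w$, and $\mathsf A=M(z)|_\m+O(\delta)$. The singular values of $M(z)$ on $\m_\alpha$ equal $|\alpha(z)|$, so $\mathsf A^{-1}$ is bounded when $\varepsilon$ is small. Block elimination gives
\begin{equation}\label{schur}
M(X)=\mathsf P^T\diag\big(M_\lv(Y)+R^{-3}\mathsf E,\;R\mathsf A\big)\,\mathsf P,
\end{equation}
where $\mathsf E=\mathsf B^T\mathsf A^{-1}\mathsf B=O(|w|^2)$, and $\mathsf P=\left(\begin{smallmatrix}1&0\\R^{-2}\mathsf A^{-1}\mathsf B&1\end{smallmatrix}\right)$ is bounded.

Because of the term $R^{-3}\mathsf E$, we run the induction on a majorant of $|\PP|$, namely
\[
\Lambda(X)=\prod_k\big(\sigma_k(X)+(1+|X|)^{-3}\big)^{1/2},
\]
where the $\sigma_k(X)$ are the singular values of $M(X)$. The operator $M_\lv(Y)$ is the direct sum of $M_\kk(Y)$ and a zero block of size $2qr$. Moreover $(1+|X|)^{-3}\asymp R^{-3}\le C(1+|Y|)^{-3}$. So \eqref{schur} and Weyl's inequalities imply
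\begin{equation}\label{major}
\Lambda(X)\le C(1+|w|)^C\,R^{q\dim\m-3qr}\,\Lambda_\kk(Y).
\end{equation}
Insert this in \eqref{chart}, use \eqref{action}, and note that $D-3q=-2(D-3)$. For $\beta>0$ we get
\[
\int_{RU}\Lambda\,e^{-\beta S}dm\le CR^{-2(D-3)r}\int\Lambda_\kk\,e^{-\beta S/2}dm_\kk .
\]
By induction on $\dim\g$ and summation over dyadic shells, for all $\beta>0$,
\begin{equation}\label{shell}
\int\Lambda\,e^{-\beta S}dm<\infty,\qquad\int_{|X|\ge R}\Lambda\,e^{-\beta S}dm\le CR^{-2(D-3)} .
\end{equation}
The charts with $r\ge2$ are thus negligible. We may assume that $f$ is supported in a chart with $r=1$, where \eqref{major} allows dominated convergence.

\step{Step 2: the pointwise limit}

Let $z=uH$ with $H=H_s$. We have $\Pf M(z)|_\m=\prod_\alpha|\alpha(z)|^{2q}$, because $\det(\sum_{k<D} u_k\gamma_k+iu_D)=|u|^{2q}$ and $q$ is even. Multiply the rows and columns of $M_\lv(Y)+R^{-3}\mathsf E$ which belong to $\z$ by $R^{3/2}$. The result tends to $\diag(\mathsf E_0,M_\kk(Y))$, where $\mathsf E_0$ is the $\z$-block of $\mathsf B^T(M(z)|_\m)^{-1}\mathsf B$. Therefore
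\[
R^{3q-q\dim\m}\,\PP(X)\longrightarrow\prod_\alpha|\alpha(z)|^{2q}\;\Pf(\mathsf E_0)\,\PP_\kk(Y).
\]
The powers of $|\alpha(z)|$ coming from $j$, from this limit and from $\int e^{-\HH_z}dw$ cancel, since $2+2q=2(D-1)$. The limit in the theorem is then
\begin{equation}\label{prelim}
c_L\,Z(\kk_s)\int f(z)\,\E\big(\Pf\mathsf E_0\big)\,dz ,
\end{equation}
where $w$ is Gaussian with density proportional to $e^{-\HH_z}$.

To compute the expectation, rotate $u$ onto the last axis, and choose the signs of the roots so that $\theta_\alpha:=1/\alpha(H)>0$. Then $w_D=0$. For $k<D$, the two coordinates of $w_k$ in $\m_\alpha$ are $\theta_\alpha g_{\alpha,k}/|u|$ and $\theta_\alpha\hat g_{\alpha,k}/|u|$, where the $g_\alpha,\hat g_\alpha$ are independent standard Gaussian vectors of $\R^{2n+1}$. On $\m_\alpha$ we have $M(z)=i|u|\alpha(H)\otimes J$, and $\mathsf B(\xi\otimes H)=\sum_k\gamma_k\xi\otimes[w_k,H]$. It follows that
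\[
\mathsf E_0=\frac1{i|u|^3}\sum_{k,l}F_{kl}\gamma_k\gamma_l,\qquad
F=\sum_\alpha\theta_\alpha\big(g_\alpha\hat g_\alpha^T-\hat g_\alpha g_\alpha^T\big).
\]
Let $0,\pm iy_1,\dots,\pm iy_n$ be the eigenvalues of $F$. Those of $|u|^3\mathsf E_0$ are the numbers $2(\pm y_1\pm\dots\pm y_n)$, all sign patterns occurring equally often. Thus $\Pf\mathsf E_0=2^q|u|^{-3q}P(F)$, where $P$ equals
\[
y_1^2,\qquad(y_1^2-y_2^2)^2,\qquad\prod(y_1\pm y_2\pm y_3\pm y_4)
\]
for $D=4,6,10$ respectively. Indeed the two polynomials have the same square. Their signs agree because $\gamma_1\gamma_2=\diag(\ell(e_2),-\ell(e_2))$, so that $\Pf(-i\gamma_1\gamma_2)=1$. In view of \eqref{prelim} and \eqref{rankone}, it remains to show that $\E P(F)=\Pi_s$.

\step{Step 3: the spectrum of $F$}

We freeze one of the two Gaussian families, which turns a transform into a product over a spectrum, and we expand this product in symmetric functions. Poly \cite{Poly} uses the same device for Malliavin derivatives in Wiener chaos. Let $\Theta$ be a small skew matrix with eigenvalues $0,\pm iv_1,\dots,\pm iv_n$, and put $(\Theta,F)=\sum_{k<l}\Theta_{kl}F_{kl}$. By Cauchy's identity,
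\[
\E\,e^{(\Theta,F)}=\prod_\alpha\E\,e^{\theta_\alpha^2|\Theta\hat g_\alpha|^2/2}
=\prod_{\alpha,l}\frac1{1-\theta_\alpha^2v_l^2}=\sum_\tau s_\tau(\theta^2)\,s_\tau(v^2).
\]
Here $s_\tau$ is a Schur function, and $\tau$ has at most $n$ parts. Writing $\Delta$ for the Vandermonde determinant, Harish-Chandra's formula \cite{HC} for $SO(2n+1)$ states that
\[
\int e^{(\Theta,OFO^T)}dO=\prod_{k=1}^n(2k-1)!\;\frac{\det\big[\sinh(v_ky_l)/(v_ky_l)\big]}{\Delta(v^2)\Delta(y^2)}.
\]
By the Cauchy--Binet formula, the right side equals
\[
\sum_\tau\frac{s_\tau(v^2)s_\tau(y^2)}{c_\tau},\qquad c_\tau=\prod_{k=1}^n\frac{(2\tau_k+2n-2k+1)!}{(2n-2k+1)!}.
\]
The law of $F$ is invariant under rotations, so comparing coefficients gives $\E\,s_\tau(y^2)=c_\tau s_\tau(\theta^2)$.

For $D=4$ this yields $\E P=6p_1$. For $D=6$ we have $P=(s_2-3s_{11})(y^2)$, whence $\E P=(840s_2-360s_{11})(\theta^2)=240p_1^2+600p_2$. For $D=10$, let $\epsilon_k$ be the elementary symmetric functions of $y^2$. Then
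\[
P=(\epsilon_1^2-4\epsilon_2)^2-64\epsilon_4=(s_4-5s_{31}+10s_{22}+3s_{211}-55s_{1111})(y^2),
\]
and therefore
\[
\E P=\frac{11!}2\,(13s_4-13s_{31}+12s_{22}+s_{211}-s_{1111})(\theta^2).
\]
The corresponding combination of characters of the symmetric group takes the values $0,0,48,0,28$ on the classes $1^4,\,21^2,\,2^2,\,31,\,4$. By the Frobenius formula, the bracket equals $\frac{48}8p_2^2+\frac{28}4p_4$, which is \eqref{pi}.
\end{proof}

\section{The case of the supersymmetric eigenvalue density}

We return to $\su(N)$, and we define $Z_N$ and $\rho$ by \eqref{defrho} with $\omega=\PP$. When the weight is complex, Theorem \ref{susy} does not yet give a power law. The numbers $Z(\kk_s)$ could vanish, or have different signs. The next result rules this out. Put
\[
\pi_4(k)=6k,\qquad\pi_6(k)=120k(2k+5),\qquad\pi_{10}(k)=\tfrac{11!}{2}\,k(6k+7).
\]

\begin{thm}\label{main}
Let $D\in\{4,6,10\}$. Then $Z(\g)>0$ for every $\g$. For every $N\ge2$, the density $\rho$ is even and smooth away from $0$, and $\rho(\lambda)\sim C_{D,N}\,\lambda^{-2D+5}$ as $\lambda\to\infty$, where
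\[
C_{D,N}=2^{D-2}\,b(2D-6)\sum_{k=1}^{N-1}\frac kN\Big(\frac{(N-k)^3}{N^3k}\Big)^{\frac{D-3}2}\pi_D\big(k(N-k)\big)\frac{Z_kZ_{N-k}}{Z_N}>0 .
\]
\end{thm}

This proves the supersymmetric conjecture of \cite{KS}, which was known for $N=2$ from closed formulas \cite{KPS}. Theorems \ref{susy} and \ref{main} also show that $\int_{|X|\le R}|X|^{2(D-3)}\PP e^{-S}dm$ is asymptotic to a positive multiple of $\log R$. The moment bound of \cite{AW2} is thus sharp for every $\g\ne0$.

The values $Z_N=N^{-2}$ for $D=4,6$ and $Z_N=\sum_{k|N}k^{-2}$ for $D=10$ are proposed in \cite{KNS}, and derived in \cite{MNS} with the help of a contour prescription. We do not use them. If one accepts them, $C_{D,N}$ has order $N^{1/2}$, $N^{3/2}$, $N^{3/2}$ for $D=4,6,10$. The 't Hooft scaling $S\mapsto NS$ divides this constant by $N^{(D-3)/2}$, so it would then stay of order one for $D=4,6$ and tend to zero for $D=10$. We claim nothing about the limit $N\to\infty$ at fixed $\lambda$.

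To prove positivity we give a mass to $D-4$ of the matrices and let it tend to infinity. This deformation, its relation with $\mathfrak{sl}_2$-triples, and the supercharge of Step 4 come from the physics literature \cite{PR,KaS,MNS}. What has to be supplied is the control of the flat directions.

\begin{proof}\leavevmode
\step{Step 0: reduction to positivity, and dimension four}

For $\su(N)$ we have $Z(\kk_k)=Z_kZ_{N-k}$ and $\Pi_k=a_k^{-q}\pi_D(k(N-k))$. Once positivity is known, the asymptotics of $\rho$ follow from Theorem \ref{susy} for $f_0$, from \eqref{count} with $\kappa=2D-6$, and from the differentiation argument after \eqref{count}, with \eqref{shell} in place of \eqref{shellbos}.

We prove that $Z(\g)>0$ by induction on $\dim\g$. For $D=4$, the polynomial $\PP$ is, up to a fixed sign, the determinant of the complex form of a quaternionic matrix, and so has constant sign \cite{AABHN}. Theorem \ref{susy} for $f=\mathbf 1_{\{|X|>1\}}$ and the induction hypothesis show that $\PP\ge0$ and $\PP\not\equiv0$. In the sequel, $D$ is $6$ or $10$.

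\step{Step 1: the mass deformation}

Let $\g_\C=\g\oplus\jj\g$. We view $B=(X_1,\dots,X_q)$ as $(\Phi_0,\dots,\Phi_{n-1})\in\g_\C^n$. We also write $X=(A,\Phi)$, where $A=(X_1,X_2,X_{D-1},X_D)$ and $\Phi=(\Phi_a)_{a\ge1}$. For $t\ge0$ and $a\ge1$, put
\[
W_a=[\Phi_{a+1},\Phi_{a+2}]+t\Phi_a,\qquad\mu=\sum_{a\ge1}[\mathrm{Re}\,\Phi_a,\mathrm{Im}\,\Phi_a],
\]
the bracket in $W_a$ being absent if $D=6$. Define
\[
s_t(B)=\Big(\jj\big([X_1,X_2]+\mu\big),\ \big([\Phi_0,\Phi_a]+\overline{W_a}\big)_{a\ge1}\Big),\qquad
\DD_t\psi=e_1\otimes\sum_{k\le q}[X_k,\psi^k]+ds_t(\psi),
\]
where the $\psi^k$ are the real components of $\psi\in\g_\C^n$. With $\phi_\pm=X_{D-1}\pm iX_D$, let
\[
M_t=\begin{pmatrix}\ad\phi_+&-\DD_t^T\\ \DD_t&-\ad\phi_-\end{pmatrix},\qquad
S_t=S+\tfrac12|s_t|^2-\tfrac12|s_0|^2,\qquad \mathcal Z(t)=\int\Pf(M_t)\,e^{-S_t}dm .
\]
Since $\DD_0=\sum_k\ell(e_k)\otimes\ad X_k$, we have $M_0=M$ and $\mathcal Z(0)=Z(\g)$.

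Write $\ell(x)y=\langle x,y\rangle e_1+\varpi(x\wedge y)$, so that $s_0=\sum_{k<l}\varpi(e_k\wedge e_l)\otimes[X_k,X_l]$. The quadratic form $|\varpi(\cdot)|^2-|\cdot|^2$ vanishes on decomposable bivectors, and so is given by a $4$-form. The Jacobi identity then yields
\begin{equation}\label{snorm}
|s_0|^2=\sum_{k<l\le q}\big|[X_k,X_l]\big|^2 .
\end{equation}
Moreover $S_t-S$ does not depend on $A$, because the bilinear pairing of $[\Phi_0,\Phi_a]$ with $\Phi_a$ vanishes. Evaluating this difference at $A=0$, we obtain
\begin{equation}\label{squares}
S_t=\tfrac12|\FF_t|^2,\qquad\FF_t=\Big(([A_k,A_l])_{k<l},\ ([A_k,\Phi_a])_{k,\,a\ge1},\ \mu,\ (W_a)_{a\ge1}\Big).
\end{equation}
The map $\FF_t(X)$ is homogeneous of degree $2$ in $(X,t)$.

\step{Step 2: the zeros of $S_1$}

Let $p=(x,\Phi)$ be a zero of $S_1$. Denote by $\cc$ and $\lv=\z\oplus\kk$ the centralizers in $\g$ of $\Phi$ and of $p$. Then $x\in\z^4$. We view $\lv^4$ as a subspace of the coordinates $A$. Let $K\subset\g_\C^n\oplus\g_\C^n$ be the copy of $\lv_\C\oplus\lv_\C$ in the two components of index $0$. We claim that:
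\begin{itemize}
\item[(i)] the kernel of $d\FF_1$ at $p$ is $\lv^4\oplus[\g,p]$;
\item[(ii)] the kernel of $M_1(p)$ is spanned by $K$;
\item[(iii)] if $x=0$, the Pfaffian of $M_1(p)$ on $K^\perp$, oriented by $\jj$, is positive.
\end{itemize}

For $y\in\g_\C$ put $\partial y=([y,\Phi_a])_{a\ge1}$, and let $T$ be the range of $\partial$. Since $\mu=0$, the operator $\partial^*\partial=-\sum_{3\le k\le q}(\ad p_k)^2$ is real, and $\ker\partial=\cc_\C$. Next, $\ker dW=T$. For $D=6$ both spaces are zero, because $\Phi=0$. For $D=10$, the equation $W=0$ says that $-\Phi$ defines a homomorphism $\mathfrak{so}(3,\C)\to\g_\C$. Then $\ker dW$ is the space of $1$-cocycles, which are all coboundaries by Whitehead's lemma. The operator $dW$ is a complex Hessian, hence symmetric. So $\psi\mapsto\overline{dW\psi}$ is an antilinear bijection of $T^\perp$.

Let $(v,\psi)$ be in the kernel of $d\FF_1$. Then $\psi=\partial y$, and $0=d\mu(\psi)=\mathrm{Im}\,\partial^*\partial y$ allows us to take $y\in\g$. Subtracting $[y,p]$, we may assume that $\psi=0$. Now $v\in\cc^4$ and $[x_k,v_l]=[x_l,v_k]$. The root decomposition of $\cc$ gives $v\in\lv^4+[\cc,x]$, which proves (i).

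At the point $(0,\Phi)$ we have
\[
\DD_1(\psi_0,\psi)=\big(\partial^*\psi,\ \partial\psi_0+\overline{dW\psi}\big).
\]
Its kernel and cokernel are both $\cc_\C$. On the orthogonal complement, of complex dimension $h$ say, it exchanges $\cc_\C^\perp$ and $T$ linearly, and acts antilinearly on $T^\perp$. Its real determinant there has sign $(-1)^{\dim_\C T^\perp}=(-1)^h$. The Pfaffian in (iii) is $(-1)^h$ times this determinant, so it is positive.

Finally, $M_1(0,\Phi)$ anticommutes with $\gamma_1,\gamma_2,\gamma_{q+1}$ and commutes with each $\ad x_k$. Hence
\[
M_1(p)^*M_1(p)=M_1(0,\Phi)^*M_1(0,\Phi)-\sum_k(\ad x_k)^2,
\]
and (ii) follows.

\step{Step 3: uniform bounds and the limit of large mass}

Define $\Lambda_t$ like $\Lambda$, using $M_t$ and the shift $(1+|X|+t)^{-3}$. We show by induction on $\dim\g$ that, for $\beta>0$,
\begin{equation}\label{unif}
\sup_{t\ge0}\int\Lambda_te^{-\beta S_t}dm<\infty,\qquad
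\int_{|X|\ge R}\Lambda_te^{-\beta S_t}dm\le CR^{-2}\quad\text{if }R\ge C(1+t).
\end{equation}

Suppose first that $t/R$ is small, and use the charts of Section 1. The mass term preserves $\lv$ and $\m$. Its effect on $w/R$ is $O(|w|t/R)$, and it changes $\mathsf A$ by $O(t/R)$. The proof of \eqref{action}, applied to \eqref{squares}, gives
\begin{equation}\label{actiont}
2S_t(X)\ge S_t(Y)+\tfrac12t^2R^2|z'|^2+\HH_z(w),
\end{equation}
where $z'\in\z^{D-4}$ is the $\Phi$-part of $z$. In \eqref{schur}, $M_\lv(Y)$ is replaced by the direct sum of $M_{\kk,t}(Y)$ and a block on $\z$. This block has $4r$ singular values equal to $0$, and $2(D-4)r$ equal to $t$. Thus
\[
\Lambda_t(X)\le C(1+|w|)^C\,R^{q\dim\m-6r}\,(t+R^{-3})^{(D-4)r}\,\Lambda_{\kk,t}(Y).
\]
The integral in $z$ produces a factor $C\min(1,1/(tR))^{(D-4)r}$, and $(t+R^{-3})\min(1,1/(tR))\le2/R$. After integration in $z$ and $w$, the chart contributes at most
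\begin{equation}\label{chartt}
CR^{-2r}\int\Lambda_{\kk,t}(Y)\,e^{-\beta S_t(Y)/2}\,dm_\kk(Y).
\end{equation}
This gives the second bound in \eqref{unif}.

It remains to treat $|X|\le Ct$ for $t$ large. Put $R=t$, so that only neighborhoods of the zeros $p$ of $S_1$ matter. With the notation of Step 2, let $r=\dim\z\ge0$, and let $\WW$ be the orthogonal complement of $\lv^4\oplus[\g,p]$. The slice theorem provides coordinates modulo $G$,
\[
X=R(p+\zeta)+Y+w/R,\qquad\zeta\in\z^4,\quad Y\in\kk^4,\quad w\in\WW,
\]
with $|\zeta|,\,|Y|/R,\,|w|/R^2<\varepsilon$. As in \eqref{chart}, the volume element is $R^{4r-e}$ times a positive continuous function of these three rescaled variables, where $e=q\dim\g-2\dim\lv$. We have
\[
\FF_R(X)=\FF_0(Y)+d\FF_1(w)+O\big((|\zeta|+\delta)|w|\big).
\]
The first two terms are orthogonal, since brackets with $x$ are orthogonal to $\lv$. By (i), $S_R(X)\ge c\,(S(Y)+|w|^2)$.

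Now decompose $M_R(X)$ along $K\oplus K^\perp$, where $\dim_\R K^\perp=2e$. The operator $M(R\zeta+Y)$ preserves both spaces. On $K$ it is the operator of the model with $D=4$ for $\lv$, evaluated at $Y$. The compression of $M(w)$ to $K$ vanishes, because $w\perp\lv^4$. By (ii), the factorization \eqref{schur} applies again. Marking four-dimensional objects by a superscript, we get
\[
\Lambda_R(X)\le C(1+|w|)^C\,R^{e-6r}\,\Lambda^{(4)}_\kk(Y).
\]
By \eqref{shell} for $D=4$, this neighborhood contributes $O(R^{-2r})$. This completes the proof of \eqref{unif}.

The same estimates give the limit of $\mathcal Z(t)$ as $t\to\infty$. Only the neighborhoods with $r=0$ survive. In these we have $x=0$, and
\[
R^{-e}\Pf M_R(X)\longrightarrow\Pf\big(M_1(p)|_{K^\perp}\big)\,\PP^{(4)}_\kk(Y),\qquad
S_R(X)\longrightarrow S(Y)+\tfrac12|d\FF_1(w)|^2 .
\]
By dominated convergence, (iii) and Step 0, each of them contributes a positive multiple of the value at $p$ of its cutoff function in the partition of unity. The origin is a zero with $r=0$. As it is fixed by $G$, it lies in no neighborhood centered elsewhere. Consequently
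\begin{equation}\label{infty}
\lim_{t\to\infty}\mathcal Z(t)>0 .
\end{equation}

\step{Step 4: the partition function does not depend on the mass}

By \eqref{unif}, $\mathcal Z$ is continuous on $[0,\infty)$. In view of \eqref{infty}, it suffices to prove that it is constant on each compact interval of $(0,\infty)$. Constants may now depend on this interval.

Introduce Grassmann variables $\Psi=(\psi,\,e_1\otimes\eta+\chi)$, with $\chi$ orthogonal to $e_1\otimes\g$. Then $\Pf(M_t)e^{-S_t}$ is the Berezin integral of $e^{-\mathcal S}$, where $\mathcal S=S_t-\frac12\langle\Psi,M_t\Psi\rangle$. Define an odd derivation by
\[
QB=\psi,\quad Q\psi=[\phi_-,B],\quad Q\phi_-=0,\quad Q\phi_+=-2\eta,\quad Q\eta=\tfrac12[\phi_+,\phi_-],\quad Q\chi=s_t .
\]
Expanding, and using \eqref{snorm}, one finds
\[
\mathcal S=\Big(\tfrac12|s_t|^2-\langle\chi,ds_t(\psi)\rangle+\tfrac12\langle\chi,[\phi_-,\chi]\rangle\Big)
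+Q\Big(\tfrac12\langle\psi,[\phi_+,B]\rangle-\tfrac14\langle\eta,[\phi_+,\phi_-]\rangle\Big).
\]
The first term is killed by $Q$ because $s_t$ is equivariant. So is the second, because $Q^2=\ad\phi_-$ on all the variables other than $\chi$. Furthermore $\partial_t\mathcal S=Q\langle\chi,\partial_ts_t\rangle$, and $Q$ has zero divergence. Let $f_R(X)=f(X/R)$, where $f$ is smooth, equal to $1$ for $|X|\le1$, and zero for $|X|\ge2$. Integration by parts gives
\[
\frac d{dt}\int f_R\,e^{-\mathcal S}=\int(Qf_R)\,\langle\chi,\partial_ts_t\rangle\,e^{-\mathcal S}.
\]
Let $v=(0,\partial_ts_t)$, and let $M^\#$ be the polynomial matrix $\Pf(M_t)M_t^{-1}$. Performing the Berezin integral, we get
\begin{equation}\label{flux}
\Big|\frac d{dt}\int f_R\Pf(M_t)e^{-S_t}dm\Big|\le\frac CR\int_{R\le|X|\le2R}|M^\#v|\,e^{-S_t}dm .
\end{equation}
We show that the right side is bounded uniformly in $t$, and tends to $0$ for each $t$.

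The singular values of a skew matrix come in pairs, so $\|M^\#\|\le CR^3\Lambda_t$ on this shell. Therefore, for any vector $y$,
\begin{equation}\label{test}
|M^\#v|\le\Lambda_t\,\big(|y|+CR^3|v-M_ty|\big).
\end{equation}
Take first $y=-(\Phi,0)/t$. The entries of $M_t\binom{\Phi}{0}$ are $[\phi_+,\Phi]$, $2\jj\mu$ and $[\Phi_0,\Phi_a]+2\overline{W_a}-t\overline{\Phi_a}$. By \eqref{squares}, $v-M_ty=O(\sqrt{S_t})$, and so $|M^\#v|\le CR^3\Lambda_t(1+S_t)$.

A second choice gains a factor $R$ for almost every fixed $Y$ in a chart of Section 1. The polynomial $\Pf M_{\kk,t}$ has leading part $\PP_\kk$, which is nonzero since $Z(\kk)>0$ by induction. Thus $M_{\kk,t}(Y)$ is invertible for almost every $Y$. The $\z$-component of $v$ is the image of $(Rz'/t,0)$ under the mass block. By \eqref{actiont}, there is then a vector $y$ with entries in $\lv$ and $|y|\le C(Y,t)(1+\sqrt{S_t})$, such that $v-M_ty$ has no $\lv$-component. Its $\m$-component is $O(|w|(1+|y|)/R)$. Using \eqref{test} and combining the two choices, we obtain
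\[
|M^\#v|\,e^{-S_t}\le CR^3\,\Lambda_t\,e^{-S_t/2}\,\min\big(1,\,C(Y,t)/R\big).
\]
As in \eqref{chartt}, the chart contributes to the right side of \eqref{flux} at most
\[
CR^{2-2r}\int\Lambda_{\kk,t}(Y)\,e^{-S_t(Y)/4}\,\min\big(1,\,C(Y,t)/R\big)\,dm_\kk(Y).
\]
Since $r\ge1$, this is uniformly bounded by \eqref{unif}, and it tends to $0$ by dominated convergence. Integrating \eqref{flux} in $t$ and letting $R\to\infty$, we see that $\mathcal Z$ is constant. By \eqref{infty}, $Z(\g)=\mathcal Z(0)>0$.
\end{proof}

\end{document}
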